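\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the large deviations for Riesz potentials of stable intersection measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Rosen found the logarithmic upper tail of
\[
\iint_{0\le r<s\le 1}|X_s-X_r|^{-\sigma}\,dr\,ds
\]
for a symmetric $\beta$-stable process $X$ in $\R^d$ and $0<\sigma<\min\{\frac32\beta,d\}$, the integral being renormalized if $\sigma\ge\beta$. We prove their theorem by one short argument which covers the whole range. After smoothing, the integral is a squared Hilbert norm. We linearize the norm on successive time intervals, in a direction determined by the past, and apply the Feynman--Kac formula on each interval. No compactification is needed.
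\end{abstract}

\section{Introduction}

Let $X_t$ be a L\'evy process in $\R^d$ with
\[
\E e^{i\lambda\cdot X_t}=e^{-t\psi(\lambda)},\qquad t\ge0,\quad \lambda\in\R^d,
\]
where $\psi$ is continuous, even, positive away from the origin and homogeneous of degree $\beta\in(0,2]$. Thus $X$ is symmetric and stable, but need not be isotropic. Since $\psi(\lambda)\ge c|\lambda|^\beta$ for some $c>0$, the variable $X_1$ has a bounded density $p_1$.

For $0<\sigma<d$ and $A\subset\R_+^2$ put
\[
\eta(A)=\iint_A|X_s-X_r|^{-\sigma}\,dr\,ds .
\]
On the triangle $[0,t]_<^2=\{(r,s):0\le r<s\le t\}$ this is the energy of a polymer with long range interaction, or of a mean-field polaron. Its mean is finite exactly when $\sigma<\beta$. To go further one uses the renormalization of Varadhan \cite{V} and Le Gall \cite{L}. Up to a null set, the triangle is the disjoint union of the squares
\[
A_l^k=\Big[\frac{2l}{2^{k+1}}t,\frac{2l+1}{2^{k+1}}t\Big)\times
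\Big[\frac{2l+1}{2^{k+1}}t,\frac{2l+2}{2^{k+1}}t\Big),\qquad k\ge0,\quad 0\le l<2^k,
\]
and one sets
\begin{equation}\label{gamma}
\gamma\big([0,t]_<^2\big)=\sum_{k=0}^\infty\bigg\{\sum_{l=0}^{2^k-1}\big(\eta(A_l^k)-\E\eta(A_l^k)\big)\bigg\}.
\end{equation}

The constant in the tail is expressed through
\[
\varphi(\lambda)=\frac{\Gamma(\frac{d-\sigma}2)}{\pi^{d/2}\,2^{\sigma}\,\Gamma(\frac\sigma2)}\,|\lambda|^{\sigma-d}
\]
and
\begin{equation}\label{rho}
\rho=\sup_{\|f\|_2=1}\int_{\R^d}\bigg[\int_{\R^d}
\frac{f(\lambda+\xi)f(\xi)}{\sqrt{1+\psi(\lambda+\xi)}\sqrt{1+\psi(\xi)}}\,d\xi\bigg]^2\varphi(\lambda)\,d\lambda ,
\end{equation}
where $f$ is real. Our purpose is a new proof of the following result of Chen and Rosen \cite{CR}. The statement combines their two large deviation theorems.

\begin{theorem}\label{main}
Let $0<\sigma<\min\{\frac32\beta,d\}$. Then the series \eqref{gamma} converges in $L^2(\P)$, we have $0<\rho<\infty$, and
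\begin{equation}\label{ldp}
\lim_{a\to\infty}a^{-\beta/\sigma}\log\P\Big\{\gamma\big([0,1]_<^2\big)\ge a\Big\}
=-2^{-\beta/\sigma}\,\frac\sigma\beta\Big(\frac{2\beta-\sigma}\beta\Big)^{\frac{2\beta-\sigma}\sigma}\rho^{-\beta/\sigma}.
\end{equation}
If also $\sigma<\beta$, then \eqref{ldp} holds with $\eta$ in place of $\gamma$.
\end{theorem}

Laws of the iterated logarithm and results on random potentials are deduced from this theorem in \cite{CR}. We do not return to those applications.

Like Chen and Rosen, we smooth the kernel, compute exponential moments of the square root of the functional, and finish with the G\"artner--Ellis theorem. The main difficulty in this scheme is the sharp upper bound, because the occupation measures of $X$ are not exponentially tight. In \cite{CR} it is met by periodizing the kernel, expanding in Fourier series, covering a finite dimensional sphere, computing high moments at an exponential time, and finally letting the period tend to infinity in a discrete variational problem. Folding onto a torus is also the method of Chen's book \cite{C}. For Brownian motion one may instead compare with an Ornstein--Uhlenbeck process, as Donsker and Varadhan \cite{DV} did, or use the compactification of Mukherjee and Varadhan \cite{MV}, which Park \cite{Pa} has recently applied to intersection local times.

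Here that step is replaced by an elementary inequality, \eqref{smooth} below. It bounds each increment of a smoothed Hilbert norm by a linear term plus a small error. The linear functional is determined by the past, so we may condition on it, and no union bound over functionals occurs. This use of the smoothness of a norm is familiar from Blackwell's approachability theorem \cite{B} and from the martingale inequalities of Pinelis \cite{Pi}; see also Rakhlin and Sridharan \cite{RS}. We have not seen it used for intersection functionals.

The other simplification concerns the error made by smoothing. In \cite{CR} the cases $\sigma<\beta$ and $\sigma\ge\beta$ are handled separately, with the help of subadditivity and of the large deviation and approximation results of Bass, Chen and Rosen \cite{BCR2} for independent processes. We prove a single estimate, Theorem \ref{ren}, which involves the kernel only through an $L^1$ norm. It constructs $\gamma$, and it reduces the removal of the smoothing to dominated convergence. Its ingredients are not new: the Fourier computation in Lemma \ref{square} follows the rough moment bound in \cite[Section 2]{BCR2}, and estimating \eqref{gamma} one level at a time comes from \cite{L,BCR1,CR}.

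None of the results of these papers is assumed. Beyond basic analysis and probability, we use only the Feynman--Kac formula for bounded potentials and the G\"artner--Ellis theorem on the line. Both are stated where they are needed.

\medskip
Outline: Section \ref{sec-ren} contains the estimate for renormalized functionals. Section \ref{sec-smooth}, which is independent of it, treats smoothed kernels. The two are combined in Section \ref{sec-ld} to prove Theorem \ref{main}.

\medskip
Conventions: Throughout, $0<\sigma<\min\{\frac32\beta,d\}$ and
\[
q=\sigma/\beta .
\]
The Fourier transform is $\wh f(\lambda)=\int e^{i\lambda\cdot x}f(x)\,dx$, so $\|\wh f\|_2=(2\pi)^{d/2}\|f\|_2$. Integrals without a domain are over $\R^d$, and $\E_x$ refers to the process started at $x$. For a kernel $V$ we write
\[
\eta_V(A)=\iint_AV(X_s-X_r)\,dr\,ds,
\]
and $\gamma_V(t)$ is the series \eqref{gamma} with $\eta_V$ in place of $\eta$.

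\section{Renormalization}\label{sec-ren}

Fix $\kappa$ with $\max\{1,q\}<\kappa<\frac32$. Let $\tau$ be independent of $X$, with density $s^{\kappa-1}e^{-s}/\Gamma(\kappa)$ on $(0,\infty)$, so that
\[
\E e^{i\lambda\cdot X_\tau}=\big(1+\psi(\lambda)\big)^{-\kappa}.
\]
We measure the size of a kernel $V\ge0$ by
\[
\delta(V)=\E V(X_\tau).
\]
Call $V$ \emph{regular} if $V\ge0$ and $V=\wh w$ for an even integrable function $w\ge0$. In that case Fubini's theorem gives, for every $\xi\in\R^d$,
\begin{equation}\label{shift}
\int\frac{w(\lambda)\,d\lambda}{(1+\psi(\lambda+\xi))^{\kappa}}=\E\big[e^{i\xi\cdot X_\tau}V(X_\tau)\big]\le\delta(V).
\end{equation}
Call $V$ \emph{admissible} if it is the pointwise limit of an increasing sequence of regular kernels and $0<\delta(V)<\infty$.

\begin{lemma}\label{square}
If $V$ is admissible, then for all $s>0$ and integers $n\ge1$,
\[
\E\Big[\eta_V\big([0,s]\times[s,2s]\big)^n\Big]\le e^{2s}(n!)^\kappa\big(e^2s^{2-\kappa}\delta(V)\big)^n .
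\]
\end{lemma}

\begin{proof}
By monotone convergence we may take $V=\wh w$ regular. The processes $X_{s+u}-X_s$ and $X_s-X_{s-u}$, $0\le u\le s$, are independent, and each has the finite dimensional distributions of $X$. The moment in question therefore equals
\begin{equation}\label{moment}
\int_{(\R^d)^n}\Phi^2\prod_{k=1}^nw(\lambda_k)\,d\lambda_k,
\qquad
\Phi=\int_{[0,s]^n}\E\exp\Big\{i\sum_{k=1}^n\lambda_k\cdot X_{u_k}\Big\}\,du .
\end{equation}
Split $[0,s]^n$ according to the permutation $\pi$ which orders the times, and let $v_1,\dots,v_n\ge0$ be the successive gaps, starting from time $0$. With $\xi_k^\pi=\lambda_{\pi(k)}+\dots+\lambda_{\pi(n)}$ we get, for any $b\ge1$,
\[
0\le\Phi=\sum_\pi\int_{v_1+\dots+v_n\le s}\ \prod_{k=1}^ne^{-v_k\psi(\xi_k^\pi)}\,dv
\le e^{bs}\sum_\pi\prod_{k=1}^n\frac1{b+\psi(\xi_k^\pi)} .
\]
For the last step we inserted the factor $e^{b(s-v_1-\dots-v_n)}\ge1$ and then integrated over all of $\R_+^n$. By the Cauchy--Schwarz inequality and $(b+\psi)^2\ge b^{2-\kappa}(1+\psi)^\kappa$,
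\[
\Phi^2\le e^{2bs}\,b^{-(2-\kappa)n}\,n!\sum_\pi\prod_{k=1}^n\big(1+\psi(\xi_k^\pi)\big)^{-\kappa}.
\]
Integrate the term indexed by $\pi$ in $\lambda_{\pi(1)},\dots,\lambda_{\pi(n)}$, in this order, using \eqref{shift} each time. This bounds the moment \eqref{moment} by
\[
e^{2bs}\,b^{-(2-\kappa)n}(n!)^2\delta(V)^n .
\]
Now take $b=1+n/s$, for which $e^{2bs}=e^{2s+2n}$ and $b^{-n}\le s^n/n!$.
\end{proof}

\begin{theorem}\label{ren}
There is a constant $K$, depending only on $\kappa$, with the following property. For every admissible $V$ and every $t>0$, the series $\gamma_V(t)$ converges in $L^n(\P)$ for all $n<\infty$, and
\[
\E\exp\bigg\{\Big(\frac{|\gamma_V(t)|}{K\delta(V)}\Big)^{1/2}\bigg\}\le8e^{2t}.
\]
\end{theorem}

\begin{proof}
Fix $k$, and put $N=2^k$ and $s=t/(2N)$. The variable $W_l=\eta_V(A_l^k)-\E\eta_V(A_l^k)$ depends only on the increments of $X$ in $[2ls,(2l+2)s]$. Thus $W_0,\dots,W_{N-1}$ are i.i.d.\ and centered. By Lemma \ref{square},
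\[
\E|W_0|^j\le e^{2s}(j!)^\kappa a^j,\qquad a=2e^2s^{2-\kappa}\delta(V).
\]
Let $n\ge2$ be even. A monomial in which some $W_l$ occurs exactly once has mean zero, so
\[
\E\Big(\sum_lW_l\Big)^n=\sum_{m\le\min\{N,n/2\}}\binom Nm
\sum_{\substack{j_1+\dots+j_m=n\\ j_1,\dots,j_m\ge2}}n!\prod_{i=1}^m\frac{\E W_0^{j_i}}{j_i!}.
\]
Each term of the inner sum is at most $e^{2sm}a^n\,n!\,(j_1!\cdots j_m!)^{\kappa-1}\le e^ta^n(n!)^\kappa$. Moreover $\binom Nm\le N^{n/2}$, and there are fewer than $2^n$ ways to write $n$ as an ordered sum of positive integers. Hence
\[
\E\Big(\sum_lW_l\Big)^n\le e^t(n!)^\kappa\big(2a\sqrt N\big)^n,
\qquad 2a\sqrt N\le4e^2t^{2-\kappa}\delta(V)\,2^{-(3/2-\kappa)k}.
\]
Since $\kappa<\frac32$, the $L^n$ norms are summable in $k$. So the series converges, and with $K=4e^2/(1-2^{\kappa-3/2})$,
\begin{equation}\label{even}
\E\big[\gamma_V(t)^n\big]\le e^t(n!)^\kappa\big(Kt^{2-\kappa}\delta(V)\big)^n\le e^{2t}(n!)^2\big(K\delta(V)\big)^n .
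\end{equation}
The second inequality uses $t^n\le n!\,e^t$. Finally,
\[
e^x\le2(\cosh x+\cos x)+2\le6\sum_{n=0,2,4,\dots}\frac{x^{2n}}{(2n)!}.
\]
By \eqref{even} and $(n!)^2/(2n)!\le2^{-n}$, the expectation in the theorem is at most $6e^{2t}(1+\frac14+\frac1{16}+\cdots)=8e^{2t}$.
\end{proof}

\section{Exponential asymptotics for smoothed kernels}\label{sec-smooth}

For complex valued $g\in L^2(\R^d)$ let
\[
\cE(g)=(2\pi)^{-d}\int\psi(\lambda)|\wh g(\lambda)|^2\,d\lambda,
\qquad \cF=\{g:\ \|g\|_2=1,\ \cE(g)<\infty\}.
\]
For a function $w\ge0$ and $\theta>0$ define
\[
J_w(g)=\bigg(\int\Big|\wh{|g|^2}(\lambda)\Big|^2w(\lambda)\,d\lambda\bigg)^{1/2},
\qquad M_w(\theta)=\sup_{g\in\cF}\big\{\theta J_w(g)-\cE(g)\big\}.
\]
We have $0\le M_w(\theta)\le\theta\|w\|_1^{1/2}$. The first inequality holds because dilating $g$ makes $\cE(g)$ arbitrarily small.

\begin{theorem}\label{bounded}
Let $w\ge0$ be even, bounded and integrable, and let $V=\wh w$. For every $\theta>0$,
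\[
\lim_{t\to\infty}\frac1t\log\E\exp\Big\{\theta\,\eta_V\big([0,t]^2\big)^{1/2}\Big\}=M_w(\theta).
\]
\end{theorem}

We recall the Feynman--Kac formula; see, e.g., \cite[Chapter 2]{DC}. If $f$ is real, bounded and continuous, then the operators
\[
T_tg(x)=\E_x\Big[\exp\Big\{\int_0^tf(X_s)\,ds\Big\}g(X_t)\Big]
\]
form a self-adjoint semigroup on $L^2(\R^d)$, whose generator is the generator of $X$ plus multiplication by $f$. By the spectral theorem,
\begin{equation}\label{FK}
\|T_t\|_{L^2\to L^2}=e^{t\Lambda(f)},\qquad
\Lambda(f)=\sup_{g\in\cF}\Big\{\int f|g|^2\,dx-\cE(g)\Big\}.
\end{equation}

For the rest of this section fix $w$ and $\theta$ as in Theorem \ref{bounded}, and write $M=M_w(\theta)$. Let $H$ be the space of complex functions in $L^2(w(\lambda)\,d\lambda)$, regarded as a real Hilbert space with inner product $\langle h,z\rangle=\operatorname{Re}\int\bar hz\,w\,d\lambda$ and norm $\|\cdot\|$. Define $Z_t\in H$ by
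\[
Z_t(\lambda)=\int_0^te^{i\lambda\cdot X_s}\,ds .
\]
By Fubini's theorem,
\[
\|Z_t\|^2=\eta_V\big([0,t]^2\big),\qquad \langle h,Z_t\rangle=\int_0^tf_h(X_s)\,ds,
\]
where $f_h$ is the real part of the Fourier transform of $\bar hw$. We have $\|hw\|_1\le\|w\|_1^{1/2}\|h\|$ and $\|hw\|_2\le\|w\|_\infty^{1/2}\|h\|$. So $f_h$ is continuous, and there is a constant $B$ such that
\begin{equation}\label{B}
\|f_h\|_\infty\le B\quad\text{and}\quad\|f_h\|_2\le B\qquad\text{whenever }\|h\|\le\theta .
\end{equation}
Also $\int f_h|g|^2\,dx=\langle h,\wh{|g|^2}\rangle$, and the supremum of this over $\|h\|\le\theta$ is $\theta J_w(g)$. Interchanging two suprema,
\begin{equation}\label{dual}
\sup_{\|h\|\le\theta}\Lambda(f_h)=M .
\end{equation}

We first deal with linear functionals of $Z_t$.

\begin{lemma}\label{linear}
There is a constant $C$ such that for all $t>0$,
\[
e^{tM}\le\sup_{\|h\|\le\theta}\ \sup_{x\in\R^d}\E_xe^{\langle h,Z_t\rangle}\le(1+Ct)e^{tM}.
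\]
\end{lemma}

\begin{proof}
Let $\|h\|\le\theta$ and let $T_t$ be the semigroup with potential $f=f_h$, so that $\E_xe^{\langle h,Z_t\rangle}=T_t1(x)$. The Cauchy--Schwarz inequality gives $|T_tg|^2\le T_t1\cdot T_t(|g|^2)$, and symmetry gives $\int T_t(|g|^2)\,dx=\int|g|^2\,T_t1\,dx$. Hence $\|T_t\|_{L^2\to L^2}\le\|T_t1\|_\infty$. The lower bound now follows from \eqref{FK} and \eqref{dual}.

For the upper bound, integrate the derivative of $s\mapsto\exp\{\int_0^sf(X_u)\,du\}$ and take expectations:
\begin{equation}\label{duh}
T_t1(x)=1+\int_0^tT_sf(x)\,ds .
\end{equation}
If $s\le1$, then $|T_sf(x)|\le Be^B$ by \eqref{B}. If $s>1$, then by \eqref{FK}--\eqref{dual},
\[
|T_sf(x)|=|T_1T_{s-1}f(x)|\le e^B\|p_1\|_2\,\|T_{s-1}f\|_2\le Be^B\|p_1\|_2\,e^{(s-1)M}.
\]
Since $M\ge0$, the integrand in \eqref{duh} is at most $Ce^{tM}$, where $C=Be^B(1+\|p_1\|_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
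The law of $\|Z_t\|$ does not depend on the starting point, and $\langle h,Z_t\rangle\le\theta\|Z_t\|$ when $\|h\|\le\theta$. So Lemma \ref{linear} gives $\E e^{\theta\|Z_t\|}\ge e^{tM}$.

For the upper bound let $n\ge1$ be an integer, and put
\[
G(z)=\big(n^2+\|z\|^2\big)^{1/2},\qquad z\in H .
\]
We have $G(z+y)^2=G(z)^2+2\langle z,y\rangle+\|y\|^2$. Since the square root is concave and $G\ge n$,
\begin{equation}\label{smooth}
G(z+y)\le G(z)+\Big\langle\frac z{G(z)},\,y\Big\rangle+\frac{\|y\|^2}{2n}.
\end{equation}
Let $s=t/n$, and apply this with $z=Z_{js}$ and $y=Z_{(j+1)s}-Z_{js}$. Then $\|y\|^2\le V(0)s^2$. The vector $h=\theta z/G(z)$ has norm at most $\theta$ and is determined by the path up to time $js$. Given that path, $y$ has the law of $Z_s$ for the process started at $X_{js}$. Lemma \ref{linear} therefore yields
\[
\E\Big[e^{\theta G(Z_{(j+1)s})}\,\Big|\,X_u,\ u\le js\Big]
\le e^{\theta G(Z_{js})}\,(1+Cs)\exp\Big\{sM+\frac{\theta V(0)s^2}{2n}\Big\}.
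\]
Use this for $j=n-1,\dots,0$. As $\|Z_t\|\le G(Z_t)$ and $G(Z_0)=n$, we obtain
\[
\log\E e^{\theta\|Z_t\|}\le tM+\theta n+n\log(1+Ct)+\frac{\theta V(0)t^2}{2n^2}.
\]
With $n=\lceil t^{2/3}\rceil$ the right side is $tM+O(t^{2/3}\log t)$.
\end{proof}

\section{Large deviations}\label{sec-ld}

\subsection{Removing the smoothing}

The substitutions $v=u|x|^2$ and $v=|\lambda|^2/(4u)$ show that
\begin{align}
|x|^{-\sigma}&=\frac1{\Gamma(\sigma/2)}\int_0^\infty e^{-u|x|^2}\,u^{\sigma/2-1}\,du,\label{mix1}\\
\varphi(\lambda)&=\frac1{\Gamma(\sigma/2)}\int_0^\infty\frac{e^{-|\lambda|^2/(4u)}}{(4\pi u)^{d/2}}\,u^{\sigma/2-1}\,du.\label{mix2}
\end{align}
For $R>1$ define $V_R(x)$ and $w_R(\lambda)$ by restricting the integrals \eqref{mix1} and \eqref{mix2} to $[1/R,R]$. Let $U_R(x)$ be the remaining part of \eqref{mix1}. Then $w_R$ is positive, even, bounded and integrable, $V_R=\wh{w_R}$, and $w_R\uparrow\varphi$ as $R\to\infty$.

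The kernels $V_S$ and $V_S-V_R$, $S>R$, are regular, and they increase to $|x|^{-\sigma}$ and $U_R$ as $S\to\infty$. Furthermore
\[
\E|X_\tau|^{-\sigma}=\E\tau^{-q}\ \E|X_1|^{-\sigma}<\infty,
\]
because $q<\kappa$, $\sigma<d$ and $p_1$ is bounded. Hence $|x|^{-\sigma}$ and $U_R$ are admissible, and by dominated convergence
\begin{equation}\label{small}
\lim_{R\to\infty}\delta(U_R)=0 .
\end{equation}
In particular \eqref{gamma} converges, by Theorem \ref{ren}. Applying the scaling of $X$ to its partial sums gives
\begin{equation}\label{scaling}
\gamma\big([0,t]_<^2\big)\overset d=t^{2-q}\,\gamma\big([0,1]_<^2\big).
\end{equation}

With $x_+=\max\{x,0\}$, set
\[
Y_t=\Big(2\gamma\big([0,t]_<^2\big)\Big)_+^{1/2}.
\]

\begin{lemma}\label{mgf}
We have $0<\rho<\infty$, and for every $\theta>0$,
\[
\lim_{t\to\infty}\frac1t\log\E e^{\theta Y_t}=M_\varphi(\theta)=(\rho\,\theta^2)^{1/(2-q)} .
\]
\end{lemma}

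\begin{proof}
Put $Y_t^R=\eta_{V_R}([0,t]^2)^{1/2}$ and $D_t=|Y_t-Y_t^R|$. Since $V_R$ is bounded and even,
\[
2\gamma\big([0,t]_<^2\big)=(Y_t^R)^2-\E\big[(Y_t^R)^2\big]+2\gamma_{U_R}(t).
\]
For fixed $R$ we have $\E[(Y_t^R)^2]\le2t\int_0^t\E V_R(X_s)\,ds=o(t^2)$, because $\E V_R(X_s)$ is bounded and is at most $s^{-q}\,\E|X_1|^{-\sigma}$. The inequality $|x_+^{1/2}-y_+^{1/2}|\le|x-y|^{1/2}$ now gives
\[
D_t\le|2\gamma_{U_R}(t)|^{1/2}+o(t),
\]
where the term $o(t)$ is not random. Let $\epsilon=\theta\,(2K\delta(U_R))^{1/2}$. By \eqref{small}, $\epsilon\to0$ as $R\to\infty$, and we take $R$ so large that $\epsilon<1$. Theorem \ref{ren} shows that
\[
\E e^{\theta D_t/\epsilon}\le e^{2t+o(t)}.
\]
By H\"older's inequality,
\begin{align*}
\E e^{\theta Y_t}&\le\big(\E e^{\theta Y_t^R/(1-\epsilon)}\big)^{1-\epsilon}\big(\E e^{\theta D_t/\epsilon}\big)^\epsilon,\\
\E e^{(1-\epsilon)\theta Y_t^R}&\le\big(\E e^{\theta Y_t}\big)^{1-\epsilon}\big(\E e^{\theta D_t/\epsilon}\big)^\epsilon .
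\end{align*}
All these expectations are at least $1$, so the outer powers $1-\epsilon$ may be dropped. Write $L_-$ and $L_+$ for the lower and upper limits of $t^{-1}\log\E e^{\theta Y_t}$. By Theorem \ref{bounded},
\begin{equation}\label{sandwich}
M_{w_R}\big((1-\epsilon)\theta\big)-2\epsilon\le L_-\le L_+\le M_{w_R}\Big(\frac\theta{1-\epsilon}\Big)+2\epsilon<\infty .
\end{equation}
For each $g\in\cF$ the left side is at least $(1-\epsilon)\theta J_{w_R}(g)-\cE(g)-2\epsilon$. As $R\to\infty$ this tends to $\theta J_\varphi(g)-\cE(g)$, by monotone convergence. Thus $M_\varphi(\theta)\le L_-<\infty$.

The map $g\mapsto c^{d/2}g(c\,\cdot)$ is a bijection of $\cF$ which multiplies $J_\varphi$ by $c^{\sigma/2}$ and $\cE$ by $c^\beta$. Choosing $c>0$ with $\theta c^{\sigma/2}=c^\beta$, we find
\begin{equation}\label{power}
M_\varphi(\theta)=\theta^{2/(2-q)}M_\varphi(1).
\end{equation}
In particular $M_\varphi$ is continuous. Since $M_{w_R}\le M_\varphi$, letting $R\to\infty$ in \eqref{sandwich} gives $L_+\le M_\varphi(\theta)$. This proves the first equality.

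It remains to bring in $\rho$; a relation of this type appears in \cite{BCR2}. Substitute $f=(2\pi)^{-d/2}\sqrt{1+\psi}\;\wh g$. By Parseval's identity, $\|f\|_2^2=\|g\|_2^2+\cE(g)$ and
\[
\wh{|g|^2}(\lambda)=\int\frac{f(\lambda+\xi)\overline{f(\xi)}}{\sqrt{1+\psi(\lambda+\xi)}\sqrt{1+\psi(\xi)}}\,d\xi .
\]
Every complex $f\in L^2(\R^d)$ arises in this way, and replacing $f$ by $|f|$ does not decrease the modulus of the last integral. Since $J_\varphi$ and $\cE$ are homogeneous of degree two in $g$, the definition \eqref{rho} becomes
\[
\sqrt\rho=\sup\big\{J_\varphi(g):\ \|g\|_2^2+\cE(g)=1\big\}=\sup_{g\in\cF}\frac{J_\varphi(g)}{1+\cE(g)}>0 .
\]
It follows that $M_\varphi(\theta)\le1$ if and only if $\rho\,\theta^2\le1$. Comparing with \eqref{power}, we conclude that $\rho<\infty$ and $M_\varphi(1)=\rho^{1/(2-q)}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} in the following form. Suppose that $L(\theta)=\lim_{t\to\infty}t^{-1}\log\E e^{\theta Y_t}$ exists and is finite and differentiable on $\R$. Then $Y_t/t$ satisfies the large deviation principle with speed $t$ and rate function $I(x)=\sup_\theta\{\theta x-L(\theta)\}$.

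For $\theta\le0$, Jensen's inequality and \eqref{scaling} give
\[
1\ge\E e^{\theta Y_t}\ge\exp\big\{\theta\,t^{1-q/2}\,\E Y_1\big\},
\]
so $L(\theta)=0$. Together with Lemma \ref{mgf}, this shows that $L(\theta)=(\rho\,\theta_+^2)^{1/(2-q)}$ for all real $\theta$. This function is differentiable, since $2/(2-q)>1$. For $x\ge0$, the substitution $\theta=\rho^{-1/2}s^{1-q/2}$ gives
\[
I(x)=\sup_{s\ge0}\Big\{\frac x{\sqrt\rho}\,s^{1-q/2}-s\Big\}
=\frac q2\Big(1-\frac q2\Big)^{(2-q)/q}\Big(\frac{x^2}\rho\Big)^{1/q},
\]
which is continuous and increasing on $[0,\infty)$. Therefore
\[
\lim_{t\to\infty}\frac1t\log\P\big\{Y_t\ge\sqrt2\,t\big\}=-I(\sqrt2)=-2^{-1/q}\,q\,(2-q)^{(2-q)/q}\rho^{-1/q}.
\]
By \eqref{scaling} the probability on the left equals $\P\{\gamma([0,1]_<^2)\ge t^q\}$. Taking $t=a^{1/q}$ proves \eqref{ldp}.

Finally, let $\sigma<\beta$. Then
\[
\E\eta\big([0,1]_<^2\big)=\E|X_1|^{-\sigma}\iint_{[0,1]_<^2}(s-r)^{-q}\,dr\,ds<\infty ,
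\]
so \eqref{gamma} with $t=1$ sums to $\eta([0,1]_<^2)-\E\eta([0,1]_<^2)$. Shifting $a$ by a constant does not change the limit in \eqref{ldp}, which therefore holds for $\eta$ as well. \qed

\end{document}
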